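\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumerate,hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}

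\title[Becker--Döring equation with unprepared data]{The macroscopic limit of the Becker--Döring equation for all exponents and unprepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the gradient structure of the supercritical Becker--Döring equation with rates $a_l=l^\alpha$ and $b_l=l^\alpha(z_s+ql^{-\gamma})$ converges to that of the Lifshitz--Slyozov--Wagner (LSW) equation for all $\alpha\in[0,1)$ and $\gamma\in(0,1)$. This removes the restriction $\alpha\ge1-3\gamma$ from a theorem of Schlichting. The initial data need not be well prepared or tight, and their rescaled free energy may be unbounded. For solutions, the free energy, the dissipation and the rescaled monomer excess converge strongly at positive times. We also show that every supercritical solution, rescaled along a suitable sequence of times, converges to an LSW solution carrying the whole excess mass. Along this sequence the free energy is of order $t^{-\gamma/(1-\alpha+\gamma)}$. For generic initial data this rate fails along another sequence.
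\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Becker--Döring model}
This paper concerns the late stage of the Becker--Döring dynamics~\cite{BD} above the critical density. The unknowns are the densities $n_l(t)$ of clusters made of $l$ monomers. A cluster changes its size only by gaining or losing one monomer:
\begin{equation}\label{e:BD}
 \dot n_l=J_{l-1}-J_l\quad(l\ge2),\qquad J_l=a_ln_1n_l-b_{l+1}n_{l+1},\qquad \sum_{l\ge1}ln_l=\varrho_0 .
\end{equation}
\begin{assumption}[Rates]\label{ass}
Throughout, $\alpha\in[0,1)$, $\gamma\in(0,1)$ and $z_s,q>0$ are arbitrary, and
\[
 a_l=l^\alpha,\qquad b_l=a_l\theta_l,\qquad \theta_l=z_s+ql^{-\gamma}.
\]
\end{assumption}
All fluxes vanish on the sequences $\omega_l(z)=za_l^{-1}\prod_{k=2}^l(z/\theta_k)$. We write $\omega_l=\omega_l(z_s)$ and $\varrho_s=\sum_ll\omega_l<\infty$, and we always assume that the excess mass $\bar\varrho=\varrho_0-\varrho_s$ is positive. The state space is $\cM=\{n\in[0,\infty)^\N:\sum_lln_l=\varrho_0\}$, with the distance $\sum_ll|n_l-n_l'|$. With $\psi(x)=x\log x-x+1$, the free energy and its dissipation are
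\[
 \cF(n)=\sum_{l\ge1}\omega_l\psi\Big(\frac{n_l}{\omega_l}\Big),\qquad
 \cD(n)=\sum_{l\ge1}J_l\log\frac{a_ln_1n_l}{b_{l+1}n_{l+1}} .
\]
We use the following classical facts; see also the survey~\cite{HY}.
\begin{enumerate}[(B1)]
\item Each $n(0)\in\cM$ generates a unique global solution, and the solution stays in $\cM$ \cite{BCP,LM}.
\item For $t>0$ all $n_l(t)$ are positive, and $\cF(n(t))+\int_0^t\cD(n(s))\dd s=\cF(n(0))$ \cite[Section~4]{BCP}.
\item For each $l$, $n_l(t)\to\omega_l$ as $t\to\infty$ \cite{BCP,BC,Sl}.
\end{enumerate}
By (B3) the excess mass moves to ever larger clusters.

\subsection{Gradient flow structure}
Let $\Lambda_l$ be the logarithmic mean of $a_ln_1n_l$ and $b_{l+1}n_{l+1}$, where the logarithmic mean of $a$ and $b$ is $\int_0^1a^sb^{1-s}\dd s$. Then $\cD(n)=\sum_lJ_l^2/\Lambda_l$, with the conventions $0/0=0$ and $x/0=\infty$ for $x>0$. For an arbitrary flux $j=(j_l)_{l\ge1}$ we define the action and the residual by
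\[
 \cA(n,j)=\sum_{l\ge1}\frac{j_l^2}{\Lambda_l},\qquad \cR(n,j)=\sum_{l\ge1}\frac{(j_l-J_l)^2}{\Lambda_l}.
\]
Equation~\eqref{e:BD} is the gradient flow of $\cF$ for the metric defined by $\cA$. This structure is due to Mielke~\cite{Mi} and Maas~\cite{Ma}, and Schlichting~\cite{Sch} applied it to~\eqref{e:BD}. The covector $\phi$ used in~\cite{Sch} corresponds to the flux $j_l=\Lambda_l(\phi_{l+1}-\phi_l-\phi_1)$.

\subsection{The macroscopic limit}
Penrose~\cite{Pe} derived formally that the large clusters follow the equation of Lifshitz, Slyozov~\cite{LS} and Wagner~\cite{Wa},
\begin{equation}\label{e:LSW}
 \partial_t\nu_t+\partial_\la\big(\la^\alpha(u(\nu_t)-q\la^{-\gamma})\nu_t\big)=0,\qquad u(\nu)=q\,\frac{M_{\alpha-\gamma}(\nu)}{M_\alpha(\nu)} .
\end{equation}
Here $\nu_t$ is a Radon measure on $\R_+=(0,\infty)$ and $M_p(\nu)=\int\la^p\dd\nu$. We call $M_1(\nu)$ the mass of $\nu$. The energy, action and dissipation of~\eqref{e:LSW} are
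\begin{gather*}
 E(\nu)=\frac q{1-\gamma}M_{1-\gamma}(\nu),\qquad A(\nu,w)=\int\la^\alpha w^2\dd\nu,\\
 D(\nu)=\inf_{h\in\R}\int\la^\alpha(h-q\la^{-\gamma})^2\dd\nu .
\end{gather*}
If $\nu\ne0$ has finite mass and $D(\nu)<\infty$, then $M_p(\nu)<\infty$ for $\alpha-2\gamma\le p\le1$, and
\begin{equation}\label{e:pyth}
 \int\la^\alpha(h-q\la^{-\gamma})^2\dd\nu=D(\nu)+M_\alpha(\nu)(h-u(\nu))^2\qquad(h\in\R).
\end{equation}

\subsection{Passage to the limit}
Niethammer~\cite{Ni} gave the first rigorous derivation for these rates. She considers solutions whose initial free energy is of order $\eps^\gamma$ and whose initial mass is tight on the scale $1/\eps$. Along subsequences she obtains a distributional solution of the transport equation with conserved mass. Schlichting~\cite[Theorem~2.2]{Sch} extended the analysis to curves of finite action, following Sandier and Serfaty~\cite{SS}. In addition to these two hypotheses he assumes $\alpha\ge1-3\gamma$. To pass to the limit in the variational characterization he also needs well-prepared data \cite[Corollary~2.3]{Sch}, and he conjectures that macroscopic well-preparedness suffices \cite[Remark~2.6]{Sch}.

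Theorem~\ref{thm:main} and Corollary~\ref{cor} cover all exponents and need no preparation of either kind, which proves the conjecture at all positive times. They also dispense with the bound on the initial free energy. Tightness is replaced by the requirement that some mass lies on the scale $1/\eps$ and that less than $\bar\varrho$ lies beyond it.

Three arguments make this possible. First, the condition $\alpha\ge1-3\gamma$ serves in~\cite{Sch} to make $M_\alpha(\nu_t)$ integrable in time. A blow-up at Lebesgue points shows that finiteness at almost every time is enough (Lemma~\ref{lem:flux}). Second, a Hardy inequality (Lemma~\ref{lem:Hardy}) bounds the free energy on all scales below the critical cluster size. Comparing $n$ with $\omega(n_1)$ through the dissipation is a known device for subcritical solutions~\cite{JN,CEL} and is also used in~\cite{Sch}; Hardy inequalities for the linearized equation appear in~\cite{CL}. Third, an argument of {\L}ojasiewicz type (Lemma~\ref{lem:Loj}) controls the initial layer.

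\subsection{Single solutions}
To apply the results of \cite{Ni,Sch} to one fixed solution of~\eqref{e:BD}, one has to verify their hypotheses at large times. As Conlon~\cite{Co} remarks, this amounts to an a priori bound on the rate of coarsening. Theorem~\ref{thm:single} shows that the hypotheses hold along a sequence of times for \emph{every} solution, on the scale predicted by Penrose. We know of no earlier unconditional result of this kind. For the LSW equation itself, two-sided bounds on the coarsening rate for classes of initial data are proved in~\cite{Co2}.

\subsection*{Outline}
Section~\ref{S:main} introduces the scaling and states the results. Section~\ref{S:LSW} treats the LSW equation. Section~\ref{S:proof} contains the a priori estimates and the proofs of the main results. The chain rule for $\cF$ is proved in Appendix~\ref{S:app}.

\section{Main results}\label{S:main}

\subsection{Scaling}
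Put $\beta=1-\alpha+\gamma$. For $\eps\in(0,1]$ we measure sizes in units of $\eps^{-1}$ and times in units of $\eps^{-\beta}$. As in~\cite{Sch}, we set $\cF^\eps=z_s\eps^{-\gamma}\cF$ and $(\cA^\eps,\cD^\eps,\cR^\eps)=z_s\eps^{-\beta-\gamma}(\cA,\cD,\cR)$, and
\[
 \nu^\eps=\frac1\eps\sum_{l\ge1}n_l\delta_{\eps l},\qquad \mu^\eps=\eps^{-\beta}\sum_{l\ge1}j_l\delta_{\eps l},\qquad h^\eps=\frac{n_1-z_s}{\eps^\gamma}.
\]
We keep the small clusters in $\nu^\eps$, so that $M_1(\nu^\eps)=\varrho_0$. \emph{Vague} convergence refers to test functions in $C_c(\R_+)$, and does not see them. \emph{Weak convergence on $[0,\infty]$} refers to continuous functions on this compact interval.

\begin{definition}[Rescaled curves of finite action]
A rescaled curve of finite action on $[0,T]$ consists of $n\colon[0,T]\to\cM$ and a measurable flux $j$ with the following properties. For $l\ge2$, the function $n_l$ is absolutely continuous and $\dot n_l=\eps^{-\beta}(j_{l-1}-j_l)$. Moreover $\cA^\eps(n,j)+\cD^\eps(n)$ is integrable in time. We set
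\[
 \cJ^\eps=\cF^\eps(n(T))-\cF^\eps(n(0))+\frac12\int_0^T(\cA^\eps+\cD^\eps)\dd t .
\]
\end{definition}
Along such a curve $\cF^\eps$ is absolutely continuous (Appendix~\ref{S:app}), and
\begin{equation}\label{e:chain}
 2\ddt\cF^\eps=\cR^\eps-\cA^\eps-\cD^\eps,\qquad\text{hence}\qquad \cJ^\eps=\frac12\int_0^T\cR^\eps\dd t .
\end{equation}
By (B2), the curves with $\cJ^\eps=0$ are exactly the time-rescaled solutions of~\eqref{e:BD}.

\begin{definition}[Macroscopic curves of finite action]
A curve of finite action on an interval $I$ consists of vaguely continuous measures $(\nu_t)_{t\in I}$ of constant mass $m\in(0,\infty)$ and a Borel function $w$ with the following properties. The equation $\partial_t\nu_t+\partial_\la(\la^\alpha w_t\nu_t)=0$ holds in distributions, and $A(\nu_t,w_t)+D(\nu_t)$ is integrable on compact subintervals of $I$. We set
\[
 J(\nu,w)=\frac12\int_I\int\la^\alpha\big(w_t-u(\nu_t)+q\la^{-\gamma}\big)^2\dd\nu_t\dd t,
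\]
and call $\nu$ a \emph{solution of the LSW equation} if $J(\nu,w)=0$.
\end{definition}
Proposition~\ref{prop:chain} shows that for $I=[\tau,T]$ this is De Giorgi's functional:
\begin{equation}\label{e:DG}
 J(\nu,w)=E(\nu_T)-E(\nu_\tau)+\frac12\int_\tau^T\big(A(\nu_t,w_t)+D(\nu_t)\big)\dd t .
\end{equation}
Finally, let $y(\la)=\la^{1-\alpha}/(1-\alpha)$, and let $X(y)=((1-\alpha)y_+)^{1/(1-\alpha)}$ be its inverse, extended by zero. The maps $S_\sigma\la=X(y(\la)+\sigma)$, $\sigma\in\R$, describe growth and evaporation with velocity $\pm\la^\alpha$.

\subsection{Convergence of the gradient structures}

\begin{theorem}[Convergence of curves of finite action]\label{thm:main}
Let $(n^\eps,j^\eps)$ be rescaled curves of finite action on $[0,T]$ with $\sup_\eps\cJ^\eps<\infty$. Suppose that, as $\eps\to0$,
\begin{equation}\label{e:H}
 \la\nu_0^\eps\to m_0\delta_0+\la\nu_0+m_\infty\delta_\infty\ \text{ weakly on }[0,\infty],\qquad \nu_0\ne0,\qquad m_\infty<\bar\varrho .
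\end{equation}
Then $\cF^\eps(n^\eps(t))\le C/t$ for $t\in(0,T]$ and small $\eps$. There are a curve $(\nu,w)$ of finite action on $(0,T]$ with mass $m=\bar\varrho-m_\infty$ and a function $h$ such that, along a subsequence, the following holds for every $\tau\in(0,T)$.
\begin{enumerate}[(a)]
\item For each $t\in[\tau,T]$, $\la\nu_t^\eps\to\varrho_s\delta_0+\la\nu_t+m_\infty\delta_\infty$ weakly on $[0,\infty]$. Moreover $\mu^\eps_t\dd t\to\la^\alpha w_t\nu_t\dd t$ vaguely on $(\tau,T)\times\R_+$, and $h^\eps\rightharpoonup h$ in $L^2(\tau,T)$.
\item $\cF^\eps(n^\eps(\cdot))\to E(\nu_\cdot)$ in $L^1(\tau,T)$, and $\liminf\cF^\eps(n^\eps(t))\ge E(\nu_t)$ for each $t\in[\tau,T]$.
\item The action and the dissipation satisfy
\begin{align*}
 \liminf_{\eps\to0}\int_\tau^T\cA^\eps\dd t&\ge\int_\tau^TA(\nu_t,w_t)\dd t,\\
 \liminf_{\eps\to0}\int_\tau^T\cD^\eps\dd t&\ge\int_\tau^T\Big(D(\nu_t)+M_\alpha(\nu_t)\big(h(t)-u(\nu_t)\big)^2\Big)\dd t .
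\end{align*}
\item $\displaystyle\liminf_{\eps\to0}\cJ^\eps\ge J(\nu,w)+\frac12\int_0^TM_\alpha(\nu_t)\big(h(t)-u(\nu_t)\big)^2\dd t$.
\item If $M_1(\nu_0)\ge m$, then $\nu_t\to\nu_{0+}$ vaguely as $t\to0$. Here $\nu_{0+}$ is the restriction of $(S_{-\sigma_*})_\#\nu_0$ to $\R_+$, and $\sigma_*\ge0$ is the number for which it has mass $m$. In particular $\nu_{0+}=\nu_0$ if $M_1(\nu_0)=m$.
\end{enumerate}
If $\sup_\eps\cF^\eps(n^\eps(0))<\infty$, then $M_1(\nu_0)=m$, the curve has finite action on $[0,T]$, and \textup{(a)--(c)} also hold for $\tau=0$.
\end{theorem}

The convergence in~\eqref{e:H} can always be arranged by passing to a subsequence. The setting of \cite{Ni,Sch} is the special case of bounded $\cF^\eps(n^\eps(0))$ and $m_\infty=0$, in which $\nu_0\neq0$ is automatic by Lemma~\ref{lem:static}(iv).

\begin{corollary}[Convergence of solutions]\label{cor}
Suppose in addition that $\cJ^\eps\to0$, as is the case for solutions of~\eqref{e:BD}. Then $\nu$ solves the LSW equation, and for every $\tau\in(0,T)$
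\begin{equation}\label{e:strong}
\begin{aligned}
 \cF^\eps(n^\eps(t))&\to E(\nu_t)&&\text{uniformly on }[\tau,T],\\
 \cA^\eps,\ \cD^\eps&\to D(\nu_\cdot)&&\text{in }L^1(\tau,T),\\
 h^\eps&\to u(\nu_\cdot)&&\text{strongly in }L^2(\tau,T).
\end{aligned}
\end{equation}
If $M_1(\nu_0)\ge m$ and $M_\alpha(\nu_{0+})<\infty$, then $\nu$ is the only solution of mass $m$ with initial value $\nu_{0+}$, and the whole family converges.
\end{corollary}

The condition $M_\alpha(\nu_{0+})<\infty$ holds if $\nu_0$ is a finite measure, if $\sigma_*>0$, or if $\alpha+\gamma\ge1$ and $E(\nu_0)<\infty$.

\begin{remark}[The additional term]
In \cite[Theorem~2.2]{Sch} the identity $h=u(\nu_t)$ is stated for all curves of finite action. It holds if $\cJ^\eps\to0$, but not in general. Let $\phi(\la)=\la^2e^{-\la}$ and consider the constant curve
\[
 n_l^\eps=\omega_l+c_\eps\eps^2\phi(\eps l),\qquad j^\eps=0,
\]
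where $c_\eps\to\bar\varrho/6$ fixes the mass. Then $\cF^\eps$ is bounded by~\eqref{e:Fup} below, $\nu=(\bar\varrho/6)\phi\dd\la$, and $h=0<u(\nu)$. The function $(a,b)\mapsto(a-b)\log(a/b)$ is subadditive, so the two parts of $n^\eps_l$ can be estimated separately. The first contributes $O(\eps^8)$ to $\cD$. Taylor expansion of the second gives $\limsup\cD^\eps\le q^2M_{\alpha-2\gamma}(\nu)$. By~\eqref{e:pyth}, equality therefore holds in (c) and (d).
\end{remark}

\subsection{Scaling limits of single solutions}

\begin{theorem}[Unconditional LSW limit]\label{thm:single}\leavevmode
\begin{enumerate}[(i)]
\item Let $n$ be any solution of~\eqref{e:BD} in $\cM$. There are times $t_k\to\infty$ and a solution $\nu$ of the LSW equation on $(0,\infty)$ with mass $\bar\varrho$ such that the following holds. With $\eps_k=t_k^{-1/\beta}$, the curves $t\mapsto n(t_kt)$ converge to $\nu$ on every $[\tau,T]\subset(0,\infty)$, in the sense of Theorem~\ref{thm:main}\textup{(a)} with $m_\infty=0$ and of~\eqref{e:strong}. In particular $z_st_k^{\gamma/\beta}\cF(n(t_k))\to E(\nu_1)>0$. Moreover
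\[
 \liminf_{t\to\infty}t^{\gamma/\beta}\cF(n(t))\le C,
\]
where $C$ depends only on $\alpha,\gamma,q,z_s$ and $\varrho_0$.
\item For all $n(0)$ in a dense $G_\delta$ subset of $\cM$, $\limsup_{t\to\infty}t^{\gamma/\beta}\cF(n(t))=\infty$.
\end{enumerate}
\end{theorem}
Thus the sequence of times in (i) cannot be replaced by the full limit $t\to\infty$.

\begin{remark}[What remains open]
We do not prove uniqueness for the LSW equation when $M_\alpha(\nu_{0+})=\infty$. We do not identify the initial value when $M_1(\nu_0)<m$, that is, when part of the excess mass starts below the scale $1/\eps$. As in~\cite{Sch}, convergence of the gradient structures means the lower bounds above; recovery sequences for general curves are not constructed.
\end{remark}

\section{The gradient structure of the LSW equation}\label{S:LSW}

Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put $\varphi_r(\la)=\la\chi(\la/r)$, so that $0\le\varphi_r'\le C$ and $|\varphi_r''|\le C/r$.

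Along a curve of finite action, $\int_r^\infty\la^\alpha|w_t|\dd\nu_t\le(r^{\alpha-1}mA)^{1/2}$. Approximation by compactly supported functions therefore gives
\begin{equation}\label{e:CE}
 \ddt\int\varphi\dd\nu_t=\int\varphi'\la^\alpha w_t\dd\nu_t
\end{equation}
for every $\varphi\in C^1(\R_+)$ that vanishes near $0$ and has a bounded derivative. The first lemma justifies the choice $\varphi(\la)=\la$ at almost every time.

\begin{lemma}[No flux through the origin]\label{lem:flux}
Every curve of finite action satisfies $\int\la^\alpha w_t\dd\nu_t=0$ for a.e.\ $t$.
\end{lemma}
\begin{proof}
Write $A(t)=A(\nu_t,w_t)$ and define
\[
 g_r=\int\varphi_r'\la^\alpha w_t\dd\nu_t,\qquad A_r=\int_{(0,2r]}\la^\alpha w_t^2\dd\nu_t,\qquad P_r=\int\la^\alpha\chi(2\la/r)^2\dd\nu_t .
\]
Almost every $t_0$ satisfies $M_\alpha(\nu_{t_0})+A(t_0)<\infty$ and is a Lebesgue point of $\sqrt A$ and of $g_r$ and $\sqrt{A_r}$ for all $r\in\{1/k:k\in\N\}$. Fix such $t_0$ and $r$. Let $\delta<r$ be small and put $\tau=\delta^{1-\alpha}$.

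By \eqref{e:CE} and the Cauchy--Schwarz inequality, $|\dot P_\delta|\le C\delta^{\alpha-1}\sqrt{P_\delta A}$. For $|t-t_0|\le\tau$ this gives
\[
 \sqrt{P_\delta(t)}\le\sqrt{M_\alpha(\nu_{t_0})}+\frac C\tau\int_{t_0-\tau}^{t_0+\tau}\sqrt A\dd s\le C_0,
\]
with $C_0$ independent of $\delta$ and $r$. The function $\varphi_\delta'-\varphi_r'$ is bounded and supported in $[\delta,2r]$. Hence $|g_\delta-g_r|\le CC_0\sqrt{A_r}$ on this time interval. Since the mass is constant,
\[
 \int_{t_0}^{t_0\pm\tau}g_\delta\dd t\le m-\int\varphi_\delta\dd\nu_{t_0}\le(2\delta)^{1-\alpha}\int_{(0,2\delta]}\la^\alpha\dd\nu_{t_0}=o(\tau).
\]
Dividing by $\tau$ and letting $\delta\to0$, we obtain $\pm g_r(t_0)\le CC_0\sqrt{A_r(t_0)}$. Now let $r\to0$. Then $A_r(t_0)\to0$, and $g_r(t_0)\to\int\la^\alpha w_{t_0}\dd\nu_{t_0}$ because $\la^\alpha w_{t_0}\in L^1(\nu_{t_0})$.
\end{proof}

\begin{proposition}[Chain rule]\label{prop:chain}
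Along a curve of finite action, $E(\nu_t)$ is finite and absolutely continuous on compact intervals, with
\[
 \ddt E(\nu_t)=\int\la^\alpha\big(q\la^{-\gamma}-u(\nu_t)\big)w_t\dd\nu_t .
\]
In particular~\eqref{e:DG} holds.
\end{proposition}
\begin{proof}
Let $\varphi\in C^1([0,\infty))$ be linear near $0$, with $\varphi(0)=0$ and bounded derivative. Apply~\eqref{e:CE} to $\varphi-\varphi'(0)\la$. By conservation of mass and Lemma~\ref{lem:flux},
\begin{equation}\label{e:CE2}
 \ddt\int\varphi\dd\nu_t=\int(\varphi'-c(t))\la^\alpha w_t\dd\nu_t\qquad\text{for any choice of }c(t).
\end{equation}
Take $\varphi'=\min\{q\la^{-\gamma},k\}$ and $c(t)=\min\{u(\nu_t),k\}$. Then $|\varphi'-c|\le|q\la^{-\gamma}-u(\nu_t)|$, so the integrand is dominated by a function whose $\nu_t$-integral is at most $\sqrt{AD}$. As $k\to\infty$, $\int\varphi\dd\nu_t$ increases to $E(\nu_t)$, which is finite whenever $D(\nu_t)$ is. Dominated convergence gives the formula, and~\eqref{e:DG} follows by expanding the square.
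\end{proof}

We turn to uniqueness. For finite measures and for integrable densities, well-posedness of LSW models was established by Niethammer and Pego~\cite{NP00,NP05} and by Laurençot~\cite{La}. Our limits may contain infinitely many clusters, so we give a proof. Like the earlier ones, it compares characteristics.

In the variable $y=y(\la)$ the characteristics of a solution satisfy
\begin{equation}\label{e:char}
 \dot Y=u-f(Y),\qquad f(y)=qX(y)^{-\gamma}=c_0y^{-\kappa},\qquad\kappa=\frac\gamma{1-\alpha},
\end{equation}
where $u(t)=u(\nu_t)>0$. If $u$ is integrable, the usual duality argument for locally Lipschitz fields shows that $\nu$ is transported along characteristics as long as they stay in $\R_+$. We set $Y=0$ once a characteristic has reached $0$.

\begin{proposition}[Uniqueness]\label{prop:uniq}
Let $M_1(\nu_0)=m$ and $M_\alpha(\nu_0)<\infty$. There is at most one solution of the LSW equation on $(0,T]$ with mass $m$ such that $\nu_t\to\nu_0$ vaguely as $t\to0$.
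\end{proposition}
\begin{proof}
\emph{Step 1: Representation by characteristics.}
By Dini's theorem there is $\varphi$ with $0\le\varphi'\in C_c(\R_+)$ and $\int\varphi'\la^\alpha\dd\nu_t\ge c>0$ on $[0,T]$. Then \eqref{e:CE} gives $cu\le\ddt\int\varphi\dd\nu_t+C$, so $u\in L^1(0,T)$. Put $U(t)=\int_0^tu$.

No characteristic can emerge from $0$. Indeed, suppose that $Z$ solves~\eqref{e:char} on $(s,t]$ with $Z>0$ and $Z(s+)=0$. Every characteristic $Y$ with $Y(s)>0$ stays above $Z$, and $Y-Z$ increases. Hence $Y(t)\ge Y(s)+Z(t)$, and $\nu_t$ has larger mass than $\nu_s$, a contradiction. It follows that for $0\le s<t$ the measure $\nu_t$ is the image of $\nu_s$ under the flow, restricted to $\R_+$.

Next take $\varphi$ concave in~\eqref{e:CE2}, and $c(t)=\varphi'((q/u)^{1/\gamma})$. The integrand is nonpositive, so $\int\varphi\dd\nu_t\le\int\varphi\dd\nu_0$. Approximating $\la^\alpha$ from below gives $M_\alpha(\nu_t)\le M_\alpha(\nu_0)$. By continuation, it is therefore enough to prove uniqueness on a short interval $[0,\tau]$.

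\emph{Step 2: A Hölder bound.}
Let $\bar y(t)=((1+\kappa)c_0t)^{1/(1+\kappa)}$. Since $u>0$, we have $\ddt Y^{1+\kappa}\ge-(1+\kappa)c_0$, and so
\begin{equation}\label{e:free}
 Y(t)\ge Y(s)-\bar y(t-s)\qquad(s\le t).
\end{equation}
Fix $\eta\in(0,\frac12]$ so small that $\varsigma:=\frac\kappa{1+\kappa}(1-\eta)^{-1-\kappa}<1$. We claim that for small $\tau$
\begin{equation}\label{e:Holder}
 U(t)-U(s)\le\eta\,\bar y(t-s)\qquad(0\le s\le t\le\tau).
\end{equation}
By Step~1 and lower semicontinuity, there are $r,\tau>0$ with $\int_{y\le r}\la^\alpha\dd\nu_s\le\frac\eta2\int_{y>r}\la^\alpha\dd\nu_s$ for $s\le\tau$. We may assume $\bar y(\tau)\le r/2$. The function $X$ is convex with $X'(y(\la))=\la^\alpha$, so conservation of mass gives $\int\la^\alpha(Y(t)-Y(s))\dd\nu_s\le0$. With \eqref{e:char} and~\eqref{e:free} this yields
\[
 \big(U(t)-U(s)-f(r/2)(t-s)\big)\int_{y>r}\la^\alpha\dd\nu_s\le\bar y(t-s)\int_{y\le r}\la^\alpha\dd\nu_s .
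\]
Since $t=o(\bar y(t))$ as $t\to0$, the claim follows.

Suppose that $Y>0$ on $[s,t)\subset[0,\tau]$. Then $Z=Y+U(t)-U(\cdot)$ is positive there and $\dot Z\le-f(Z)$, so $Z(s)\ge\bar y(t-s)$. By~\eqref{e:Holder},
\begin{equation}\label{e:alive}
 Y(s)\ge(1-\eta)\bar y(t-s),\qquad Y(t)\le Y(s)+\eta\bar y(t-s)\le2Y(s).
\end{equation}

\emph{Step 3: Stability of characteristics.}
Let $\tilde\nu$ be a second solution and let $W=U-\tilde U$. Let $Y,\tilde Y$ be characteristics of the two solutions starting at the same point $y_0$, and let $\Delta=Y-\tilde Y$. Write $\|\cdot\|$ for the norm of $L^1(0,\tau)$. We claim that $\|\Delta\|\le C\|W\|$, with $C$ independent of $y_0$ and $\tau$.

Let $t_1$ be the first time at which $Y$ or $\tilde Y$ vanishes, or $t_1=\tau$ if there is none. By~\eqref{e:alive}, $|f'|\le\varsigma/(t_1-s)$ between $Y(s)$ and $\tilde Y(s)$. Thus
\[
 |\Delta(t)|\le|W(t)|+\int_0^t\frac{\varsigma|\Delta(s)|}{t_1-s}\dd s\qquad(t<t_1).
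\]
Integrating over $(0,t_1)$ gives $\int_0^{t_1}|\Delta|\le\|W\|/(1-\varsigma)$.

It remains to treat the case in which, say, $Y(t_1)=0$ and $d=\tilde Y(t_1)>0$. By~\eqref{e:alive}, $\tilde Y$ stays below $2d$ after $t_1$, and within $[t_1,\tau]$ it is positive for a time at most $Cd^{1+\kappa}$. Hence $\int_{t_1}^\tau|\Delta|\le Cd^{2+\kappa}$. For $t\le t_1$ we have $\tilde Y(t)\ge d/2$ by~\eqref{e:alive} and $Y(t)\le\bar y(t_1-t)$ by~\eqref{e:free}. So $|\Delta|\ge d/4$ on the set of $t\in[0,t_1]$ with $\bar y(t_1-t)\le d/4$. This set does not contain $0$, because $\Delta(0)=0$, so it has length $cd^{1+\kappa}$. Therefore $d^{2+\kappa}\le C\int_0^{t_1}|\Delta|$, which proves the claim.

\emph{Step 4: Conclusion.}
Let $r>0$ and $\bar y(\tau)\le r/2$. Write $X(Y)-X(\tilde Y)=b\Delta$ and $\la=X(y_0)$. Then $0\le b\le C\la^\alpha$ by~\eqref{e:alive}. For $y_0>r$ both characteristics stay above $y_0/2$, so $b\ge c\la^\alpha$ and $\|\Delta-W\|\le C_r\tau\|W\|$. Both solutions have mass $m$, that is, $\int b\Delta\dd\nu_0=0$ at each time. It follows that
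\[
 c\|W\|\int_{y>r}\la^\alpha\dd\nu_0\le C\|W\|\Big(\int_{y\le r}\la^\alpha\dd\nu_0+C_r\tau M_\alpha(\nu_0)\Big).
\]
Choosing first $r$ and then $\tau$ small forces $W=0$. By Step~1, $\nu=\tilde\nu$ on $[0,\tau]$.
\end{proof}

\section{Proof of the main results}\label{S:proof}

Constants depend on the rates, on $\varrho_0$ and on the bounds assumed in the statement at hand, but never on $\eps$.

\subsection{Estimates for the free energy}\label{s:static}
From the product formula for $\omega_l$,
\begin{equation}\label{e:omega}
 \log\frac1{\omega_l}=\alpha\log l-\log z_s+\sum_{k=2}^l\log\Big(1+\frac q{z_sk^\gamma}\Big)=\frac{q+o(1)}{z_s(1-\gamma)}\,l^{1-\gamma}.
\end{equation}
Since $\psi(x)\le C(\sqrt x-1)^2(1+\log_+x)$ and $n_l\le\varrho_0$, every $n\in\cM$ satisfies
\begin{equation}\label{e:Fup}
 \omega_l\psi\Big(\frac{n_l}{\omega_l}\Big)\le Cl^{1-\gamma}(\sqrt{n_l}-\sqrt{\omega_l})^2,\qquad\sum_{l\ge L}\omega_l\psi\Big(\frac{n_l}{\omega_l}\Big)\le CL^{-\gamma}.
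\end{equation}
In particular $\cF$ is bounded on $\cM$ and continuous under componentwise convergence. By (B3), $\cF(n(t))\to0$ along every solution.

\begin{lemma}[Hardy inequality]\label{lem:Hardy}
Let $n\in\cM$ and $\Delta_l=(\sqrt{n_l}-\sqrt{\omega_l(n_1)})^2$. Then
\[
 \sum_{l:\ \theta_{l+1}>n_1}a_l(\theta_{l+1}-n_1)^2\Delta_l\le\theta_1\cD(n).
\]
\end{lemma}
\begin{proof}
Put $d_l=\sqrt{a_l}(\sqrt{n_l}-\sqrt{\omega_l(n_1)})$, so that $d_1=0$. The fluxes vanish on $\omega(n_1)$, and therefore
\[
 e_l:=\sqrt{a_ln_1n_l}-\sqrt{b_{l+1}n_{l+1}}=\sqrt{n_1}\,d_l-\sqrt{\theta_{l+1}}\,d_{l+1}.
\]
The inequality $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$ gives $4\sum e_l^2\le\cD(n)$. Suppose $p_l:=\theta_{l+1}-n_1>0$, and let $r_l=\sqrt{n_1/\theta_{l+1}}$. Then $1-r_l\ge p_l/(2\theta_{l+1})$. By convexity, $d_{l+1}^2\le r_ld_l^2+e_l^2/(\theta_{l+1}(1-r_l))$. Multiplying by $p_l$ gives
\[
 \frac{p_l^2}{2\theta_1}d_l^2\le p_ld_l^2-p_ld_{l+1}^2+2e_l^2 .
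\]
The sequence $p_l$ decreases and $d_1=0$, so the partial sums of $p_l(d_l^2-d_{l+1}^2)$ are nonpositive. Summation proves the lemma.
\end{proof}

From now on let $\vartheta=\gamma/(\beta+\gamma)$. It is essential that $\vartheta<\frac12$.

\begin{lemma}\label{lem:static}
For $n\in\cM$ write $h=h^\eps$ and $f_l=z_s\eps^{-\gamma}\omega_l\psi(n_l/\omega_l)$.
\begin{enumerate}[(i)]
\item $\cF^\eps\le C\big(h_++\eps^\gamma h^2+(\cD^\eps)^\vartheta\big)$.
\item If $\delta\ge\eps$ and $h\le\frac q4\delta^{-\gamma}$, then $\sum_{l\le\delta/\eps}f_l\le C(\delta^\beta\cD^\eps+\eps^\gamma h^2)$.
\item For fixed $\delta>0$, $\sum_{l>\delta/\eps}\big|f_l-\frac q{1-\gamma}\eps^{-\gamma}l^{1-\gamma}n_l\big|\to0$ as $\eps\to0$, uniformly on~$\cM$.
\item If $\cF^\eps(n^\eps)$ is bounded as $\eps\to0$, then $n_1^\eps\to z_s$, and every weak limit point of $\la\nu^\eps$ on $[0,\infty]$ gives mass $\varrho_s$ to $\{0\}$.
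\item If $h\le0$ and $\sum_{l\le r/\eps}ln_l\ge\varrho_s+\eta$ with $\eta>0$, then $h^2\le C_\eta r^{1-\alpha}\cD^\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L\in\N_0\cup\{\infty\}$ be the number of indices $l\ge1$ with $n_1-z_s\le\frac q2(l+1)^{-\gamma}$. For $z$ between $n_1$ and $z_s$ and $2\le k\le L+1$ we have $z/\theta_k\le1-ck^{-\gamma}$. The mean value theorem then gives
\[
 \big(\sqrt{\omega_l(n_1)}-\sqrt{\omega_l}\big)^2\le C(n_1-z_s)^2l^2e^{-cl^{1-\gamma}}\qquad(l\le L).
\]
For $l=1$ this follows directly. Together with Lemma~\ref{lem:Hardy} and~\eqref{e:Fup}, we obtain for $L'\le L$
\begin{gather*}
 \sum_{l\le L}l\Delta_l\le C,\qquad\sum_{l\le L}l^{\alpha-2\gamma}\Delta_l\le C\cD,\\
 \sum_{l\le L'}\omega_l\psi\Big(\frac{n_l}{\omega_l}\Big)\le C\sum_{l\le L'}l^{1-\gamma}\Delta_l+C(n_1-z_s)^2 .
\end{gather*}
By Hölder's inequality, $\sum_{l\le L}l^{1-\gamma}\Delta_l\le C\cD^\vartheta$. By~\eqref{e:Fup}, the indices $l>L$ contribute at most $C(L+1)^{-\gamma}\le C(n_1-z_s)_+$ to $\cF$. Rescaling gives (i). Under the hypothesis of (ii) we have $\lfloor\delta/\eps\rfloor\le L$, and we use $l^{1-\gamma}\le(\delta/\eps)^\beta l^{\alpha-2\gamma}$ instead.

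For (iii), write $\omega_l\psi(n_l/\omega_l)=n_l\log(1/\omega_l)+n_l(\log n_l-1)+\omega_l$. Then use \eqref{e:omega}, the bound $|n_l(\log n_l-1)|\le Cn_l\log(l+1)+Cl^{-3}$, and $\eps^{-\gamma}\sum_{l>\delta/\eps}l^{1-\gamma}n_l\le\varrho_0\delta^{-\gamma}$.

In (iv), $\cF(n^\eps)\to0$, so $n_l^\eps\to\omega_l$ for each $l$. Young's inequality $ab\le\psi(a)+e^b-1$ gives $\frac12n_l\log(1/\omega_l)\le\omega_l\psi(n_l/\omega_l)+\sqrt{\omega_l}$. For large $K$ it follows that
\[
 \sum_{K<l\le\delta/\eps}ln_l^\eps\le C\delta^\gamma\cF^\eps(n^\eps)+C\sum_{l>K}l^\gamma\sqrt{\omega_l}.
\]
Let $\eps\to0$, then $K\to\infty$, then $\delta\to0$.

In (v) we have $\omega_l(n_1)\le\omega_l$. The triangle inequality in $\ell^2$ gives $\sum_{l\le r/\eps}l\Delta_l\ge(\sqrt{\varrho_s+\eta}-\sqrt{\varrho_s})^2$. Lemma~\ref{lem:Hardy} then yields $\cD\ge c_\eta\eps^{2\gamma}h^2(r/\eps)^{\alpha-1}$.
\end{proof}

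\subsection{A priori estimates for curves of finite action}
Define the measures
\[
 \hat\mu^\eps=\eps^{-\beta}\sum_lJ_l\delta_{\eps l},\qquad\pi^\eps=z_s^{-1}\eps^{\alpha-1}\sum_l\Lambda_l\delta_{\eps l}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:CS}
 \Big|\int\zeta\dd\mathsf m\Big|^2\le G\int\zeta^2\dd\pi^\eps\quad\text{for }(\mathsf m,G)=(\mu^\eps,\cA^\eps),\ (\hat\mu^\eps,\cD^\eps),\ (\mu^\eps-\hat\mu^\eps,\cR^\eps).
\end{equation}
The logarithmic mean is at most the arithmetic mean. Hence, for fixed $\zeta\in C_c(\R_+)$ and uniformly on $\cM$,
\begin{equation}\label{e:pi}
 \pi^\eps([r,\infty))\le Cr^{\alpha-1},\qquad\int\zeta^2\dd\pi^\eps\le\int\zeta^2\la^\alpha\dd\nu^\eps+C_\zeta|n_1-z_s|+o(1).
\end{equation}
Let $\zeta$ be Lipschitz and vanish on $[0,r]$. Summation by parts gives $\sum_l\zeta(\eps l)J_l=\sum_la_ln_l\big(n_1\zeta(\eps l)-\theta_l\zeta(\eps l-\eps)\big)$, and so
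\begin{equation}\label{e:hatmu}
 \Big|\int\zeta\dd\hat\mu^\eps-\int\zeta\la^\alpha(h^\eps-q\la^{-\gamma})\dd\nu^\eps\Big|\le C\eps^{1-\gamma}r^{\alpha-1}\operatorname{Lip}\zeta .
\end{equation}
Choose $0\le\zeta\in C_c^1(\R_+)$ equal to $1$ on a compact set $I\subset\R_+$. Then \eqref{e:CS}--\eqref{e:hatmu} show that
\begin{equation}\label{e:window}
 \nu^\eps(I)\ge c>0\qquad\Longrightarrow\qquad|h^\eps|\le C_{I,c}\big(1+\sqrt{\cD^\eps}\big).
\end{equation}

Now consider a rescaled curve of finite action. Let $\varphi\in C^2(\R_+)$ vanish on $(0,r]$, with $r\ge2\eps$ and $\|\varphi\|_*:=\|\varphi'\|_\infty+\|\varphi''\|_\infty<\infty$. By~\eqref{e:weak},
\begin{equation}\label{e:dCE}
 \ddt\int\varphi\dd\nu_t^\eps=\int\frac{\varphi(\la+\eps)-\varphi(\la)}\eps\dd\mu_t^\eps .
\end{equation}
We combine this with \eqref{e:CS}--\eqref{e:hatmu} and with $|h^\eps|\le C\eps^{-\gamma}$ to obtain
\begin{multline}\label{e:approx}
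 \Big|\ddt\int\varphi\dd\nu_t^\eps-\int\varphi'\la^\alpha(h^\eps-q\la^{-\gamma})\dd\nu_t^\eps\Big|\\
 \le C\|\varphi\|_*\Big(\eps^{1-\gamma}r^{\alpha-1}+\sqrt{r^{\alpha-1}\cR^\eps}\Big).
\end{multline}

The next lemma requires no bound on the initial value of $\cF^\eps$. It uses the idea, familiar from {\L}ojasiewicz's inequality, of integrating the dissipation against a function of the energy.

\begin{lemma}\label{lem:Loj}
Consider a rescaled curve of finite action on $[0,T]$ with $T+\cJ^\eps\le B$.
\begin{enumerate}[(i)]
\item If $h^\eps<0$ and $|h^\eps|^2\le K\cD^\eps$ on a measurable set $\Sigma\subset[0,T]$, then
\[
 \int_\Sigma|h^\eps|\dd t\le C_B\Big(\sqrt K+K\sqrt{\eps^\gamma+\cF(n(0))}\Big).
\]
\item For $t\in(0,T]$, $\displaystyle t\,\cF^\eps(n(t))\le C_B\Big(1+\int_0^t|h^\eps|\dd s\Big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $h=h^\eps$ and $F=1+\cF^\eps(n(t))$. By~\eqref{e:chain}, $\cD^\eps\le-2\dot F+\cR^\eps$. Therefore
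\begin{equation}\label{e:Loj}
 \int_0^TF^{-a}\cD^\eps\dd t\le\frac2{a-1}+2B\quad(a>1),\qquad\int_0^TF^{-1/2}\cD^\eps\dd t\le4\sqrt{F(0)}+2B .
\end{equation}
On $\Sigma$ we use Lemma~\ref{lem:static}(i) and distinguish three cases. If $\cD^\eps\le1$, then $|h|\le\sqrt K$. If $\cD^\eps>1$ and $\eps^\gamma h^2\le(\cD^\eps)^\vartheta$, then $F\le C(\cD^\eps)^\vartheta$, and so
\[
 |h|\le\sqrt{K\cD^\eps}\le C\sqrt K\,F^{-1/(2\vartheta)}\cD^\eps .
\]
In the remaining case $F\le C\eps^\gamma h^2$, and so
\[
 |h|\le K\cD^\eps/|h|\le CK\eps^{\gamma/2}F^{-1/2}\cD^\eps .
\]
Since $1/(2\vartheta)>1$, statement (i) follows from~\eqref{e:Loj}.

For (ii), Lemma~\ref{lem:static}(i) and $\eps^\gamma|h|\le C$ give $F\le C(1+|h|+(\cD^\eps)^\vartheta)$. By Young's inequality, $F\le C(1+|h|+F^{1-1/\vartheta}\cD^\eps)$. Since $1/\vartheta-1>1$, \eqref{e:Loj} yields $\int_0^tF\le C_B(1+\int_0^t|h|)$. Finally, $F(t)\le F(s)+B$ for $s\le t$ by~\eqref{e:chain}.
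\end{proof}

\subsection{Passage to the limit for bounded free energy}

\begin{proposition}\label{prop:bdd}
Consider rescaled curves of finite action on $[\tau,T]$ for which $\cF^\eps(n^\eps(\tau))+\cJ^\eps$ is bounded, and suppose $\nu_\tau^\eps\to\nu_\tau\ne0$ vaguely. Along a subsequence, statements \textup{(a)--(d)} of Theorem~\ref{thm:main} hold on $[\tau,T]$. Here $(\nu,w)$ has finite action on $[\tau,T]$ and mass $m=M_1(\nu_\tau)$, and $m_\infty$ stands for $\bar\varrho-m$. If $\cJ^\eps\to0$, then $\nu$ solves the LSW equation and~\eqref{e:strong} holds on $[\tau',T]$ for every $\tau'>\tau$.
\end{proposition}
\begin{proof}
\emph{Step 1: Compactness.}
By~\eqref{e:chain}, $\sup_t\cF^\eps$ and $\int_\tau^T(\cA^\eps+\cD^\eps)$ are bounded. In particular $n_1^\eps\to z_s$ uniformly in time. For $\varphi$ as in~\eqref{e:dCE}, the bounds \eqref{e:CS} and~\eqref{e:pi} give
\begin{equation}\label{e:equi}
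 \Big|\int\varphi\dd\nu_t^\eps-\int\varphi\dd\nu_s^\eps\Big|\le C\|\varphi'\|_\infty r^{(\alpha-1)/2}|t-s|^{1/2}.
\end{equation}
By the Arzelà--Ascoli theorem, along a subsequence $\int\varphi\dd\nu_t^\eps\to\int\varphi\dd\nu_t$ uniformly in $t$ for each $\varphi\in C_c(\R_+)$, and $\nu$ is vaguely continuous. By Lemma~\ref{lem:static}(iv), $\la\nu_t^\eps$ converges weakly on $[0,\infty]$, with mass $\varrho_s$ at $0$ and mass $\bar\varrho-M_1(\nu_t)$ at $\infty$. Taking $\varphi=\varphi_r$ in~\eqref{e:equi} and letting $r\to\infty$ shows that the latter does not depend on $t$. Hence $M_1(\nu_t)=m>0$ for all $t$.

By Dini's theorem there are a compact set $I\subset\R_+$ and $c>0$ such that $\nu_t(I)\ge c$ and $\nu_t^\eps(I)\ge c$ for all $t$ and all small $\eps$. By~\eqref{e:window}, $h^\eps$ is bounded in $L^2(\tau,T)$, and we may assume $h^\eps\rightharpoonup h$.

\emph{Step 2: Lower bounds.}
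By \eqref{e:CS} and~\eqref{e:pi}, along a further subsequence $\mu_t^\eps\dd t$ converges vaguely. The limit $\mu$ satisfies $|\int\zeta\dd\mu|^2\le C\iint\zeta^2\la^\alpha\dd\nu_t\dd t$, so $\mu=\la^\alpha w_t\nu_t\dd t$ by the Riesz representation theorem. The continuity equation follows from~\eqref{e:dCE}. By~\eqref{e:hatmu}, $\hat\mu_t^\eps\dd t\to\la^\alpha(h-q\la^{-\gamma})\nu_t\dd t$.

For each of the three pairs in~\eqref{e:CS} we have
\begin{equation}\label{e:dual}
 G\ge2\int\zeta\dd\mathsf m-\int\zeta^2\dd\pi^\eps .
\end{equation}
We integrate this in time for $\zeta\in C_c^1((\tau,T)\times\R_+)$, pass to the limit using~\eqref{e:pi}, and take the supremum over $\zeta$. For the first two pairs this gives (c), by~\eqref{e:pyth}. In particular $(\nu,w)$ has finite action. For the third pair it gives
\[
 \liminf_{\eps\to0}\cJ^\eps\ge\frac12\int_\tau^T\!\!\int\la^\alpha(w_t-h+q\la^{-\gamma})^2\dd\nu_t\dd t .
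\]
By Lemma~\ref{lem:flux} and the definition of $u$, the function $w_t-u(\nu_t)+q\la^{-\gamma}$ is orthogonal to the constants in $L^2(\la^\alpha\nu_t)$ for a.e.\ $t$. This proves (d).

\emph{Step 3: The free energy.}
By Lemma~\ref{lem:static}(iii), for each $t$ and $\delta>0$,
\[
 \sum_l\chi(\eps l/\delta)f_l\to\frac q{1-\gamma}\int\chi(\la/\delta)\la^{1-\gamma}\dd\nu_t .
\]
The right-hand side increases to $E(\nu_t)$ as $\delta\to0$. This proves the pointwise inequality in (b). The set of times with $h^\eps>\frac q4(2\delta)^{-\gamma}$ has measure at most $C\delta^{2\gamma}$. On this set we use the bound on $\cF^\eps$, and elsewhere Lemma~\ref{lem:static}(ii). The result is
\[
 \limsup_{\eps\to0}\int_\tau^T\sum_{l\le2\delta/\eps}f_l\dd t\le C(\delta^\beta+\delta^{2\gamma}).
\]
Letting $\delta\to0$ completes the proof of (b).

\emph{Step 4: The case $\cJ^\eps\to0$.}
By (d), $\nu$ is a solution and $h=u(\nu_\cdot)$. The functions $\cF^\eps-\frac12\int_\tau^t\cR^\eps$ are nonincreasing and converge in $L^1$ to the continuous function $E(\nu_t)$. Together with the lower bound at $t=T$, this gives uniform convergence on $[\tau',T]$. By \eqref{e:chain} and~\eqref{e:DG},
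\[
 \int_{\tau'}^T(\cA^\eps+\cD^\eps)\dd t\to2\int_{\tau'}^TD(\nu_t)\dd t .
\]
Since $|\sqrt{\cA^\eps}-\sqrt{\cD^\eps}|\le\sqrt{\cR^\eps}$, we have $\cA^\eps-\cD^\eps\to0$ in $L^1$. Hence $\int_{\tau'}^T\cD^\eps\to\int_{\tau'}^TD$.

Let $\xi_k\in C_c^1(\R_+;[0,1])$ increase to $1$, with $\xi_k=1$ on $I$. Let $D_k(t)$ be the minimum of $x\mapsto\int\xi_k\la^\alpha(x-q\la^{-\gamma})^2\dd\nu_t$, and let $u_k(t)$ be the minimizer. Then $D_k\uparrow D$ a.e. Insert $\zeta=\xi_k(\la)(h^\eps(t)-q\la^{-\gamma})$ in~\eqref{e:dual} with $G=\cD^\eps$, and use \eqref{e:pi}, \eqref{e:hatmu} and $2\xi_k-\xi_k^2\ge\xi_k$. For fixed $k$, uniformly in $t$,
\[
 \cD^\eps\ge D_k+c(h^\eps-u_k)^2-o(1)(1+|h^\eps|^2),
\]
with $c>0$ independent of $k$. Consequently both $\limsup_\eps\int_{\tau'}^T(D-\cD^\eps)_+$ and $c\limsup_\eps\int_{\tau'}^T(h^\eps-u_k)^2$ are at most $\int_{\tau'}^T(D-D_k)$. Letting $k\to\infty$ shows that $\cD^\eps\to D$ in $L^1$ and that $h^\eps$ converges strongly in $L^2$.
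\end{proof}

\subsection{The initial layer: Proof of Theorem~\ref{thm:main}}
Put $U^\eps(t)=\int_0^th^\eps$. Over short times the large clusters are moved by $S_{U^\eps(t)}$, however large $h^\eps$ is. Test functions are extended by $\varphi(0)=0$.

\begin{lemma}\label{lem:shift}
Let $\sup_\eps\cJ^\eps<\infty$, $B>0$ and $a\ge\ell>0$. Let $\varphi\in C^2(\R_+)$ vanish on $\{y\le a\}$. Suppose that $t\le1$ and $|\sigma|\le B$, and that $|U^\eps|\le B$ and $a-\sigma+U^\eps\ge\ell$ on $[0,t]$. Then for $\eps\le\eps_0(\ell)$
\[
 \Big|\int\varphi(S_{\sigma-U^\eps(t)}\la)\dd\nu_t^\eps-\int\varphi(S_\sigma\la)\dd\nu_0^\eps\Big|\le C_{B,\ell}\|\varphi\|_*\sqrt t .
\]
\end{lemma}
\begin{proof}
Let $\phi_s(\la)=\varphi(S_{\sigma-U^\eps(s)}\la)$. On the support of $\phi_s$, the numbers $y(\la)$ and $y(S_{\sigma-U^\eps(s)}\la)$ are at least $\ell$ and differ by at most $2B$. Since $\partial_\la S_x\la=(S_x\la/\la)^\alpha$, it follows that $\|\phi_s\|_*\le C_{B,\ell}\|\varphi\|_*$. Moreover $\partial_s\phi_s=-h^\eps\la^\alpha\phi_s'$, which cancels the term containing $h^\eps$ in~\eqref{e:approx}. Hence $|\frac{\mathrm d}{\mathrm ds}\int\phi_s\dd\nu_s^\eps|\le C_{B,\ell}\|\varphi\|_*(1+\sqrt{\cR^\eps})$. Integration and~\eqref{e:chain} give the claim.
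\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\sigma\ge0$ let $\mathfrak m(\sigma)=\int S_{-\sigma}\la\dd\nu_0$. This function is continuous, tends to $0$ at infinity, and is strictly decreasing where it is positive. Let $\sigma_*=\min\{\sigma\ge0:\mathfrak m(\sigma)\le m\}$. By~\eqref{e:H}, $\mathfrak m(\sigma_*)>0$, and $\mathfrak m(\sigma)<m$ for $\sigma>\sigma_*$.

Choose $\eta_0>0$ and $\varphi\in C_c^2(\R_+;[0,1])$ such that $\varphi=0$ on $\{y\le\sigma_*+2\eta_0\}$ and $N_0:=\frac12\int\varphi\dd\nu_0>0$. Then choose $B>\sigma_*+\eta_0$ with $N_0X(B)>\varrho_0$.

\emph{Step 1: Bounds on $U^\eps$.}
We claim that for each $\eta\in(0,\eta_0]$ there is $t_\eta>0$ such that, for all small $\eps$,
\begin{equation}\label{e:Ubound}
 -\sigma_*-\eta<U^\eps<B\qquad\text{on }[0,t_\eta].
\end{equation}
Consider times $t\le t_\eta$ up to and including the first violation of~\eqref{e:Ubound}. If $t_\eta$ is small, Lemma~\ref{lem:shift} with $\sigma=0$ and $\ell=\eta_0$ gives
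\begin{equation}\label{e:persist}
 \int\varphi(S_{-U^\eps(t)}\la)\dd\nu_t^\eps\ge N_0 .
\end{equation}
The integrand is supported in $\{y\ge U^\eps(t)\}$ and $\nu_t^\eps$ has mass $\varrho_0$. So $U^\eps$ cannot reach $B$.

Let $\Sigma$ be the set of the times under consideration at which $h^\eps(t)<0$ and
\[
 U^\eps(t)=\min_{[0,t]}U^\eps\le-\sigma_*-\eta/2 .
\]
If $U^\eps$ reaches $-\sigma_*-\eta$, then $\int_\Sigma|h^\eps|\ge\eta/2$. For $t\in\Sigma$ and $r>0$, apply Lemma~\ref{lem:shift} to $\varphi_r$ with $\sigma=U^\eps(t)$ and $a=\ell=y(r)$. This gives
\[
 \int\varphi_r\dd\nu_t^\eps\le\int S_{-\sigma_*-\eta/2}\la\dd\nu_0^\eps+C_r\sqrt{t_\eta}.
\]
By~\eqref{e:H}, the integral on the right converges to $\mathfrak m(\sigma_*+\eta/2)+m_\infty=:\bar\varrho-2\eta'$. Here $\eta'>0$ does not depend on $r$. If $C_r\sqrt{t_\eta}<\eta'/2$ and $\eps$ is small, then $\sum_{l\le2r/\eps}ln_l^\eps\ge\varrho_s+\eta'$ on $\Sigma$. Since $\cF$ is bounded on $\cM$, Lemmas~\ref{lem:static}(v) and~\ref{lem:Loj}(i) give
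\[
 \int_\Sigma|h^\eps|\dd t\le C_{\eta'}r^{(1-\alpha)/2}\qquad(r\le1).
\]
We first choose $r$ so that this is less than $\eta/2$, and then choose $t_\eta$. This proves~\eqref{e:Ubound}.

\emph{Step 2: The bound on the free energy.}
Let $t_0=t_{\eta_0}$. On $[0,t_0]$ the integrand in~\eqref{e:persist} is supported in a fixed compact subset of $\R_+$. By~\eqref{e:window}, $|h^\eps|^2\le C\cD^\eps$ wherever $h^\eps<-C$. Lemma~\ref{lem:Loj}(i) then bounds $\int_0^{t_0}h_-^\eps$, and \eqref{e:Ubound} bounds $\int_0^{t_0}|h^\eps|$. Lemma~\ref{lem:Loj}(ii) gives $\cF^\eps(n^\eps(t))\le C/t$ on $(0,t_0]$, and \eqref{e:chain} extends this to $(0,T]$.

By~\eqref{e:persist}, no vague limit point of $\nu_\tau^\eps$ vanishes for $\tau\le t_0$. We apply Proposition~\ref{prop:bdd} on $[\tau,T]$ for a sequence $\tau\to0$ and take a diagonal subsequence. This gives a curve on $(0,T]$ of some mass $m'>0$, which satisfies (a)--(c) with $\bar\varrho-m'$ in place of $m_\infty$. Statement (d) follows by monotone convergence, because $\cJ^\eps$ does not increase under restriction to a subinterval. We may also assume that $U^\eps(t_0)$ converges. Then $U^\eps\to U$ pointwise on $(0,t_0]$, with $\dot U=h$.

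\emph{Step 3: The mass and the initial value.}
Apply Lemma~\ref{lem:shift} to $\varphi_R$ with $\sigma=0$, $\ell=1$ and $R$ large. The norms $\|\varphi_R\|_*$ are bounded uniformly in $R$, and $\varphi_R(S_x\la)/\la\to1$ as $\la\to\infty$. Letting $\eps\to0$ and then $R\to\infty$, we find $|\bar\varrho-m'-m_\infty|\le C\sqrt t$ for $t\le t_0$. Hence $m'=m$.

Now let $\phi\in C_c^2(\{y>\sigma_*\})$. By Lemma~\ref{lem:shift} and~\eqref{e:Ubound} with $\eta$ small, $\int\phi(S_{-U(t)}\la)\dd\nu_t\to\int\phi\dd\nu_0$ as $t\to0$. Suppose $t_i\to0$ and $U(t_i)\to U_0$. Then $U_0\ge-\sigma_*$ by~\eqref{e:Ubound}, and
\begin{equation}\label{e:trace}
 \nu_{t_i}\to(S_{U_0})_\#\nu_0\qquad\text{vaguely on }\{y>\sigma_*+U_0\}.
\end{equation}
By lower semicontinuity of the mass, $\int_{y>\sigma_*}S_{U_0}\la\dd\nu_0\le m$. If $M_1(\nu_0)\ge m$, then $\mathfrak m(\sigma_*)=m$, and this inequality forces $U_0=-\sigma_*$. So \eqref{e:trace} proves (e). The last assertion of the theorem is Proposition~\ref{prop:bdd} with $\tau=0$.
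\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first part follows from Proposition~\ref{prop:bdd}, applied on $[\tau/2,T]$. Under the additional hypotheses, Theorem~\ref{thm:main}(e) and Proposition~\ref{prop:uniq} show that all subsequential limits coincide.
\end{proof}

\subsection{Single solutions: Proof of Theorem~\ref{thm:single}}
If the supersaturation $n_1-z_s$ stayed too large, a positive number of clusters would grow without bound, which conservation of mass forbids. The next lemma quantifies this. A qualitative argument of the same kind, for a model with an absorbing boundary, appears in \cite[Lemma~2.4]{Co}. In this lemma time is not rescaled.

\begin{lemma}\label{lem:runaway}
Let $\varkappa=(1-\alpha)/\beta$. There is $K=K(\alpha,\gamma,q)$ such that every solution of~\eqref{e:BD} satisfies
\[
 \liminf_{t\to\infty}t^{-\varkappa}\int_0^t(n_1(s)-z_s)\dd s\le2K .
\]
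\end{lemma}
\begin{proof}
Denote the integral by $U(t)$ and put $V(t)=Kt^\varkappa$. Since $\varkappa\gamma/(1-\alpha)=1-\varkappa$, we can fix $K$ so large that $\dot V\ge4qX(V)^{-\gamma}$ for all $t>0$. Suppose that $U\ge2V$ for all large $t$.

Choose a nondecreasing $g\in C^2(\R)$ with $g=0$ on $(-\infty,-1]$ and $g=1$ on $[-\frac12,\infty)$, such that $g$ is convex on $(-\infty,-\frac34]$ and $g(-\frac78)>0$. Then
\begin{equation}\label{e:g}
 g(\xi+\delta)-g(\xi)\ge g'(\xi)\delta-C\delta^2g(\xi)\qquad(\xi\in\R,\ |\delta|\le\tfrac18).
\end{equation}
This follows from convexity for $\xi\le-\frac78$, and from Taylor's formula otherwise.

Put $\xi_l=(y(l)-U)/V$, $g_l=g(\xi_l)$ and $\Phi=\sum_lg_ln_l$. For large $t$ we have $g_1=g_2=0$, and so
\[
 \dot\Phi=\sum_{l\ge2}n_l\Big(\dot g_l+a_ln_1(g_{l+1}-g_l)+b_l(g_{l-1}-g_l)\Big).
\]
The terms with $\xi_l\le-1$ are nonnegative. For the other terms $y(l)\ge V$, that is, $l\ge X(V)=ct^{1/\beta}$. Moreover $\xi_{l\pm1}-\xi_l=\pm l^{-\alpha}V^{-1}(1+O(1/l))$. By~\eqref{e:g}, for large $t$ the bracket is at least
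\[
 \frac{g'(\xi_l)}V\Big(-\xi_l\dot V-ql^{-\gamma}-\frac Cl\Big)-\frac{Cg_l}{l^\alpha V^2},
\]
because the contributions of $n_1-z_s$ cancel. Where $g'(\xi_l)\ne0$ we have $-\xi_l\ge\frac12$, so the first term is nonnegative by the choice of $K$. Hence $\dot\Phi\ge-Ct^{-(2-\alpha)/\beta}\Phi$.

The coefficient is integrable at infinity because $\gamma<1$, and $\Phi>0$ by (B2). Therefore $\liminf_{t\to\infty}\Phi>0$. This contradicts $\Phi\le\varrho_0/X(V)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}\textup{(i)}]
By Lemma~\ref{lem:runaway} there are $t_k\to\infty$ such that, with $\eps=\eps_k$, the rescaled solutions $t\mapsto n(t_kt)$ satisfy
\[
 P-N\le2K+1,\qquad\text{where }P=\int_0^1h^\eps_+\dd t,\quad N=\int_0^1h_-^\eps\dd t .
\]
We show that $P$ and $N$ are bounded. For $R\ge1$ apply~\eqref{e:approx} to $\varphi_R$, using $\varphi_R'\ge0$ and $\cR^\eps=0$. This gives
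\begin{equation}\label{e:tail}
 \sup_{t\le1}\int\varphi_R\dd\nu_t^\eps\le\sum_{l\ge1/\eps}ln_l(0)+CR^{\alpha-1}(1+P).
\end{equation}
Let $R^{1-\alpha}$ be a large multiple of $1+P$. For large $k$ the right-hand side is then at most $\bar\varrho/2$. By Lemma~\ref{lem:static}(v), $|h^\eps|^2\le C(1+P)\cD^\eps$ at all times $t\le1$ at which $h^\eps<0$.

Fix $t_*>0$ and apply Lemma~\ref{lem:Loj}(i) on $[t_*/t_k,1]$. On $[0,t_*/t_k]$ use $|h^\eps|\le C\eps^{-\gamma}$. We obtain
\[
 N\le C\sqrt{1+P}+C(1+P)\sqrt{\eps^\gamma+\cF(n(t_*))}+Ct_*\eps^{1-\alpha},
\]
where $C$ depends only on the rates and $\varrho_0$. Since $\cF(n(t))\to0$, we can choose $t_*$ so that the middle term is at most $(1+P)/2$ for large $k$. Together with $P\le N+2K+1$, this gives $P+N\le C$ for large $k$.

Lemma~\ref{lem:Loj}(ii) now yields $\cF^\eps(n(t_kt))\le C/t$ for $t\le1$. The case $t=1$ is the asserted bound on the lower limit. By \eqref{e:tail} and Lemma~\ref{lem:static}(iv), for each $\tau\in(0,1]$ every vague limit point of $\nu_\tau^\eps$ has mass $\bar\varrho$. Proposition~\ref{prop:bdd} and a diagonal argument in $\tau\to0$ and $T\to\infty$ complete the proof.
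\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}\textup{(ii)}]
For $H\in\N$, let $G_H$ be the set of initial data for which $t^{\gamma/\beta}\cF(n(t))>H$ for some $t$. The space $\cM$ is complete and $\cF$ is bounded. By Baire's theorem it suffices to show that each $G_H$ is open and dense.

If the initial data converge in $\cM$, the solutions converge componentwise. This follows from the Arzelà--Ascoli theorem and (B1), since $\alpha<1$ allows us to pass to the limit in $\sum a_ln_l$ and $\sum b_ln_l$. By the continuity of $\cF$, the set $G_H$ is open.

For density, let $\bar n\in\cM$ and $0<\eta<\bar\varrho$. Fix $T$ with $q\eta T^{\gamma/\beta}>z_sH$. For $L\in\N$ consider the initial data
\[
 n^L_l(0)=(1-\eta/\varrho_0)\bar n_l+(\eta/L)\mathbf 1_{\{l=L\}} .
\]
They lie within distance $2\eta$ of $\bar n$. With $\eps=1/L$ they satisfy~\eqref{e:H} with $\nu_0=\eta\delta_1$ and $m_\infty=0$, so that $\sigma_*=0$. Let $\nu$ be a limiting solution on $(0,T]$.

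In the proof of Theorem~\ref{thm:main}, the function $U$ is bounded and $\dot U=u(\nu_t)>0$. Hence $U_0=U(0+)\ge0$ exists and $u(\nu_\cdot)$ is integrable. By~\eqref{e:trace}, as $t\to0$ the measures $\nu_t$ converge vaguely on $\{y>U_0\}$ to the single atom $\eta\delta_{\la(0)}$, where $\la(0)=S_{U_0}1\ge1$. Let $\la(t)$ be the characteristic starting from $\la(0)$.

As long as $\la(t)>0$, the restriction of $\nu_t$ to $[\la(t),\infty)$ is $\eta\delta_{\la(t)}$. Therefore $u(\nu_t)\ge q\la(t)^{-\gamma}$, and $\la(t)$ is nondecreasing. It follows that $E(\nu_T)\ge q\eta$. By Corollary~\ref{cor}, along the chosen subsequence
\[
 (TL^\beta)^{\gamma/\beta}\cF\big(n^L(TL^\beta)\big)\to z_s^{-1}T^{\gamma/\beta}E(\nu_T)>H .
\]
Thus $n^L(0)\in G_H$ for some $L$. Since $\eta$ is arbitrarily small, $G_H$ is dense.
\end{proof}

\appendix
\section{The chain rule for the free energy}\label{S:app}

We prove~\eqref{e:chain}. By scaling we may take $\eps=1$. Since $\sum_l\Lambda_l\le C$ on $\cM$, we have $\sum_l|j_l|\le C\sqrt\cA$. For every sequence $(\phi_l)$ with bounded increments, $\sum_l\phi_ln_l$ is absolutely continuous and
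\begin{equation}\label{e:weak}
 \ddt\sum_l\phi_ln_l=\sum_lj_l(\phi_{l+1}-\phi_l-\phi_1).
\end{equation}
Indeed, by conservation of mass we may subtract $\phi_1l$ and assume $\phi_1=0$. The formula is clear if $\phi$ has finite support. In general we multiply $\phi_l$ by $1-\chi(l/L)$, which keeps the increments uniformly bounded, and let $L\to\infty$. In particular \eqref{e:weak} applies to $n_1$ and, by~\eqref{e:omega}, to $\sum_ln_l\log(1/\omega_l)$.

It remains to differentiate $\sum_ln_l(\log n_l-1)$. For a.e.\ $t$, both $j_l$ and $J_l$ vanish whenever $\Lambda_l=0$. Consider an index with $\Lambda_l>0$. Let $p=a_ln_1n_l$, $p'=b_{l+1}n_{l+1}$ and $\bar p=\max\{p,p'\}$. All densities are at most $\varrho_0$, so
\[
 |\log n_1|+|\log n_l|+|\log n_{l+1}|\le2|\log\bar p|+|\log(p/p')|+C\log(l+1).
\]
Moreover $\Lambda_l\le\bar p\le Cl^\alpha(n_l+n_{l+1})$ and $\bar p\log^2\bar p\le C\bar p\log^2(l+1)+Cl^{-2}$. As $\alpha<1$, it follows that
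\[
 \sum_l|j_l|\big(|\log n_1|+|\log n_l|+|\log n_{l+1}|\big)\le C\sqrt{\cA\,(1+\cD)}\in L^1(0,T).
\]
Hence $\sum_l|\dot n_l\log n_l|$ is integrable in time; recall that $\dot n_l=0$ a.e.\ on $\{n_l=0\}$. Replacing $n_l$ by $n_l+\delta$ and letting $\delta\to0$ shows that each $n_l(\log n_l-1)$ is absolutely continuous with derivative $\dot n_l\log n_l$. We may therefore differentiate the series termwise and rearrange it. Using $a_l\omega_1\omega_l=b_{l+1}\omega_{l+1}$, we obtain
\[
 \ddt\cF=\sum_lj_l\log\frac{b_{l+1}n_{l+1}}{a_ln_1n_l}=-\sum_l\frac{j_lJ_l}{\Lambda_l}=\frac12(\cR-\cA-\cD).
\]

\end{document}
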